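# The phase diagram of first passage percolation in a hostile environment in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In first passage percolation in a hostile environment, an infection $\mathrm{FPP}_1$ grows from the origin at rate $1$. It competes with an infection $\mathrm{FPP}_\lambda$, which grows at rate $\lambda$ out of dormant seeds of density $\mu$. Candellero and Stauffer found graphs on which the survival of $\mathrm{FPP}_1$ is not monotone in the parameters, and conjectured that it is monotone on $\mathbb Z^d$. We determine the phase diagram on $\mathbb Z^d$ as $d\to\infty$, which confirms their conjecture asymptotically. For fixed parameters, $\mathrm{FPP}_1$ can survive in all large dimensions if and only if $\lambda+\mu<1$. Uniformly in $\mu$ away from the percolation threshold, every transition between survival and extinction lies within a factor $1+o(1)$ of an explicit decreasing curve. We also find a phase in which $\mathrm{FPP}_1$ survives while $\mathrm{FPP}_\lambda$ takes over entire cones.

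## 1 Introduction

*First passage percolation in a hostile environment* (FPPHE) is a model of two infections competing for the vertices of a graph, which here is $\mathbb Z^d$ with $d\ge2$. At time zero $\mathrm{FPP}_1$ holds the origin, and every other vertex independently carries a dormant *seed* with probability $\mu\in(0,1)$. The infection $\mathrm{FPP}_1$ crosses edges after independent exponential times of rate $1$. When either infection reaches a seed, that vertex joins $\mathrm{FPP}_\lambda$, which crosses edges at rate $\lambda>0$. Any other vertex goes to the infection that reaches it first, and no vertex ever changes type. An infection *survives* if it occupies an infinite connected set.

Sidoravicius and Stauffer [15] introduced the model to study multi-particle diffusion limited aggregation, and Dauvergne and Sly [6] used it to study infections in moving populations. On $\mathbb Z^d$, survival of $\mathrm{FPP}_1$ is known in two perturbative regimes. In the first, $\lambda<1$ is fixed and $\mu$ is small [15]. In the second, the non-seeds percolate and $\lambda$ is small [10]. Extinction is known when $\lambda\ge1$ [9] and when the non-seeds do not percolate. For hyperbolic graphs, see [3].

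These results do not locate the transition, and it is not known that there is only one. The obstacle is that $\mathrm{FPP}_1$ can harm itself by waking seeds early. Candellero and Stauffer [4] used this effect to construct a graph with at least three transitions in $\mu$. They conjectured that the model is nevertheless monotone on $\mathbb Z^d$, and a monotone phase diagram is also proposed in [10].

We identify the phase diagram in high dimensions. Let $\Pi_d(\mu,\lambda)$ be the probability that $\mathrm{FPP}_1$ survives on $\mathbb Z^d$.

**Theorem 1.1.** *Fix $\mu\in(0,1)$ and $\lambda>0$.*

*(i) If $\lambda+\mu\ge1$, then $\Pi_d(\mu,\lambda)=0$ for every $d\ge2$.*

*(ii) If $\lambda+\mu<1$, then $\Pi_d(\mu,\lambda)\to1$ as $d\to\infty$.*

Part (i) is a short comparison argument. Part (ii) follows from a uniform statement, in which $1-\mu$ may be as small as a multiple of $1/d$. For $0\le\rho<1$ and $b:=2d(1-\mu)>1$, set
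$$v(\rho):=\inf_{s>0}\frac{\cosh s-\rho}{s},\qquad \lambda_*(\mu,d):=(1-\mu)\,\frac{v(1/b)}{v(0)} .$$
The function $\lambda_*$ is decreasing in $\mu$. Let $\theta(b)$ be the positive solution of $1-\theta=e^{-b\theta}$, and put $\theta(\infty)=1$. If $b\le1$, the non-seeds do not percolate and $\Pi_d=0$.

**Theorem 1.2.** *For every $\varepsilon\in(0,1)$ there is $d_0$ such that the following hold for all $d\ge d_0$ and all $\mu,\lambda$.*

*(i) If $b>1$ and $\lambda\ge(1+\varepsilon)\lambda_*(\mu,d)$, then $\Pi_d(\mu,\lambda)=0$.*

*(ii) If $b\ge1+\varepsilon$ and $\lambda\le(1-\varepsilon)\lambda_*(\mu,d)$, then $|\Pi_d(\mu,\lambda)/\theta(b)-1|\le\varepsilon$.*

Our last result concerns *coexistence*, that is, survival of both infections. Finn and Stauffer [10] proved coexistence for $d\geq3$ in a regime where the seeds alone guarantee that $\mathrm{FPP}_\lambda$ survives. A different mechanism, in which each infection wins in its own directions, appears in [15] for deterministic passage times. We show that it also occurs in the original model.

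**Theorem 1.3.** *Fix $b>1$ and $a$ with $b-1<a<b\,v(1/b)/v(0)$. Let $\mu=1-\frac b{2d}$ and $\lambda=\frac a{2d}$, with $d$ large enough. Then $\mathrm{FPP}_1$ survives with positive probability. Moreover, around each coordinate half-axis there is a deterministic open cone in which, almost surely, all but finitely many vertices belong to $\mathrm{FPP}_\lambda$.*

The interval for $a$ is never empty, since $b\cosh s-1=(b-1)\cosh s+(\cosh s-1)$. For $b=2$ it is approximately $(1,1.37)$.

**Remark 1.4.** Theorem 1.2 gives monotonicity of the phases up to a vanishing window. Let $d\ge d_0$ and $b\ge1+\varepsilon$. If $\mathrm{FPP}_1$ dies out almost surely at $(\mu,\lambda)$, then it does so at every $(\mu',\lambda')$ with $\mu'\ge\mu$ and $\lambda'\ge\frac{1+\varepsilon}{1-\varepsilon}\lambda$. We prove nothing inside the window. Exact monotonicity in a fixed dimension remains open, as does coexistence on $\mathbb Z^2$.

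FPPHE can be viewed as an Eden model with irreversible mutations, of the kind studied numerically in [13]. The line $\lambda+\mu=1$ is the familiar mutation–selection threshold of a population without spatial constraints. The difficulty is to justify this threshold at all times, long after a branching approximation has broken down.

We will use the shape theorem (see [12]) and the strict inequality of van den Berg and Kesten [1], in the form for all directions stated in [11].

**Theorem 1.5** ([1, 11, 12]). *Let $G$ be a continuous law on $(0,\infty)$ with a finite exponential moment. There is a norm $\|\cdot\|_G$ such that, for i.i.d. edge weights of law $G$, the passage time from $0$ to $x$ is almost surely $(1+o(1))\|x\|_G$ as $x\to\infty$. If $G$ stochastically dominates another such law $G'\ne G$, then $\|x\|_G>\|x\|_{G'}$ for all $x\neq0$.*

### 1.1 Idea of the proof

**Extinction.** We bound $\mathrm{FPP}_1$ from above by a branching random walk, and the whole infected set from below by ordinary first passage percolation. The diagonal turns out to be the best direction for $\mathrm{FPP}_1$, and $\lambda_*$ is the value at which the two speeds agree there.

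**Survival.** We project $\mathbb Z^d$ onto $\mathbb Z^k$, with $k$ independent of $d$. Let $F$ be the logarithm of the infected mass above a point of space-time. If $\mathrm{FPP}_1$ dies out, then $F$ plus a suitable linear function attains a maximum, which we call a *peak*. We show that peaks at late times are unlikely.

At a bounded scale, we prove that a configuration whose weighted mass has not decayed is very likely to grow. This estimate holds for every initial configuration, so it requires no monotonicity.

To pass to larger scales, we start from a peak and turn the slope of the linear function in small steps until its spatial part is reversed. If the maximum moves away during this process, we have found two distant peaks of a smaller scale. If it stays, then $F$ is touched from above, at almost the same point, by two planes with opposite spatial slopes. Averaging the two planes shows that the local population has just grown faster than its birth rate, which is very unlikely.

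**Organization of the paper.** Section 2 constructs $F$, states the main estimates and deduces the theorems. Section 3 proves the auxiliary results. Section 4 contains the multi-scale argument, and Section 5 proves the estimate at a bounded scale.

### 1.2 Passage times and particles

Put
$$D=2d,\qquad q=1-\mu,\qquad \rho=\frac1{Dq},\qquad \ell=\frac\lambda q,$$
and multiply all rates by $\rho$. Then $\mathrm{FPP}_1$ crosses an edge at rate $\rho$, and $\mathrm{FPP}_\lambda$ at rate $\ell/D$. We reveal whether a vertex carries a seed only when an infection first reaches it. Until then the vertex is *vacant*, and afterwards it has *type* $1$ or $\lambda$. Let $U(x)$ be the infection time of $x$.

The process is then a Markov chain with the following graphical construction. Each ordered pair $(x,y)$ of neighbors carries independent Poisson processes of *$1$-arrows*, *seed arrows* and *$\lambda$-arrows*, of rates $1/D$, $\mu\rho$ and $\ell/D$. Suppose $y$ is vacant. If $x$ has type $1$, a $1$-arrow gives $y$ type $1$ and a seed arrow gives $y$ type $\lambda$. If $x$ has type $\lambda$, a $\lambda$-arrow gives $y$ type $\lambda$.

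The *mass* $m_t(x)$ of a vertex at time $t$ is $1$ for type $1$, $q$ for type $\lambda$, and $0$ if the vertex is vacant. We write $Pf(x)=D^{-1}\sum_{y\sim x}f(y)$ and, for $p\in\mathbb R^d$,
$$M_p(s):=\frac1d\sum_{i=1}^d\cosh(sp_i).$$

We also use a branching construction, as in [8]. A *particle* has a vertex, a birth time and a type, and its mass is that of its type. It has exactly one child at each neighboring vertex, independently. A child of a type $1$ particle is born after an exponential delay of rate $\rho$, and has type $1$ with probability $q$. A child of a type $\lambda$ particle has type $\lambda$ and is born after a delay of rate $\ell/D$. The *family* of a particle consists of it and all its descendants.

Consider a finite configuration with infected set $A$. For $y\notin A$, let $N_1(y)$ and $N_\lambda(y)$ count the neighbors of $y$ of each type, and put
$$r(y):=\rho N_1(y)+\ell N_\lambda(y)/D .$$
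At each $y\notin A$ with $r(y)>0$, independently, a *root* is born at an exponential time of rate $r(y)$. It has type $1$ with probability $N_1(y)/(Dr(y))\le q$, and it starts its own family. A particle is *real* if it is a root or has a real parent, its vertex is not in $A$, and no real particle was born there earlier. The real particles form a copy of the process started from $A$.

We count a particle among its own ancestors. A particle is certainly real if none of its ancestors is born in $A$ or at a vertex where another particle was born earlier. When the process starts from the origin, we regard the origin as a type $1$ particle born at time $0$.

**Lemma 1.6.** *Let $\ell\le1$ and $Pe^\phi\le Ke^\phi$. The sum of $m\,e^{\phi}$ over the vertices of $A$ and all particles born by time $t$ has expectation at most $(1+Kt)e^{Kt}\sum_{x\in A}m_0(x)e^{\phi(x)}$.*

*Proof.* At each neighbor, a type $1$ particle or vertex of $A$ creates mass of each type with intensity at most $1/D$. One of type $\lambda$ creates mass with intensity at most $q/D$. So the expected contributions $f_1,f_\lambda$ of the two types satisfy $f_1'\le Kf_1$ and $f_\lambda'\le K(f_1+f_\lambda)$. ∎

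The type $1$ members of a family are dominated by a Yule process of rate one. Hence their number after time $t$ has second moment at most $2e^{2t}$. We call this the *Yule bound*.

## 2 Construction of the profile

### 2.1 The profile $F$: construction, notation and some facts

By compactness, it suffices to prove Theorem 1.2(ii) along a sequence of parameters with
$$d\to\infty,\qquad \rho\to\bar\rho\in[0,1),\qquad \ell\to\bar\ell<v(\bar\rho)/v(0). \tag{2.1}$$
In all statements about survival we fix such a sequence and take $d$ large, so that $\ell\le1$ and $qD\ge1$. Constants $c,C>0$ may depend on $\bar\rho$ and $\bar\ell$ and may change from line to line. They never depend on $d$ or on the scales $T,R,L$ used below.

The infimum defining $v(\rho)$ is attained at the positive solution $\alpha_\rho$ of $\cosh\alpha-\alpha\sinh\alpha=\rho$. Thus $v(\rho)=\sinh\alpha_\rho$ and $\alpha_\rho\le\alpha_0$. By (2.1) we have $\bar\ell\cosh\alpha_0<\alpha_0v(\bar\rho)$. Also $\alpha_0v(\bar\rho)\ge\cosh\alpha_{\bar\rho}-\bar\rho>1-\bar\rho$. So we can fix $\alpha>\alpha_0$ and $\bar\beta$ with
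$$\max\{\bar\ell\cosh\alpha,\ 1-\bar\rho\}<\bar\beta<\alpha v(\bar\rho).$$
Fix also $s_*\in(0,1)$ with $s_*\alpha<\alpha_{\bar\rho}$ and $\alpha\sinh(s_*\alpha)>\bar\beta$.

Split the coordinates into $k$ blocks whose sizes differ by at most one. Let $\pi:\mathbb Z^d\to\mathbb Z^k$ sum the coordinates within each block. For $p\in\mathbb R^k$, write $M=M_p$, where $p$ is viewed as a vector of $\mathbb R^d$ that is constant on blocks. Let $\Gamma\subset\mathbb R^{k+1}$ be a polygonal path from
$$g^+=(\alpha,\dots,\alpha,-\bar\beta)\qquad\text{to}\qquad g^-=(-\alpha,\dots,-\alpha,-\bar\beta)$$
that moves the first $k$ coordinates from $\alpha$ to $-\alpha$ one at a time. Call $(p,-\beta)$ *admissible* if it is within Euclidean distance $2\eta$ of $\Gamma$.

If $k$ is large and $\eta$ is small, then $M$ is close to $s\mapsto\cosh(s\alpha)$ in $C^1[0,1]$ for all admissible slopes. So we can fix $k$ and $\sigma>0$ such that, for all small $\eta$, every admissible slope satisfies
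$$\max\{\ell M(1),\,1-\rho\}\le\beta-\sigma, \tag{2.2}$$
$$M(1)-\rho\ge\beta+\sigma,\qquad M'(1)\ge M(1)+\sigma, \tag{2.3}$$
$$M'(s_*)\ge\beta+\sigma,\qquad s_*M'(s_*)\le M(s_*)-\rho-\sigma. \tag{2.4}$$
We fix such an $\eta\le1$, small enough in terms of $\sigma$ as required in Section 4.3.

The *profile* of the process started from the origin is
$$F(\mathbf y,t):=\log\sum_{x:\,\pi x=\mathbf y}m_t(x)\in[-\infty,\infty),\qquad (\mathbf y,t)\in\mathbb Z^k\times\mathbb Z_{\ge0}.$$

Given an admissible slope, let $Q_s$ be the law of a random walk $(S_n,t_n)$ started at $(0,0)$. Its spatial step is the unit vector $\mathbf e$ with probability $e^{sp\cdot\pi\mathbf e}/(DM(s))$. Its time step is independent and exponential of rate $M(s)$. Write $\Xi_n=p\cdot\pi S_n$.

A type $1$ particle has a type $1$ child in a given direction with intensity $D^{-1}e^{-\rho t}dt$. This gives the many-to-one formula
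$$\mathbb E\sum_u e^{s\Xi_n-(M(s)-\rho)t_n}\,\Psi=Q_s[\Psi]. \tag{2.5}$$
Here $u$ ranges over the type $1$ descendants $n$ generations below a type $1$ particle. The pairs $(S_i,t_i)_{i\le n}$ are the relative positions and times along the line of descent, and $\Psi\ge0$ is any function of them.

The *level* of a particle born at $x$ at time $t$ is $p\cdot\pi x-\beta t$. The next two lemmas are proved in Section 3.

**Lemma 2.1.** *With probability at least $c$, a type $1$ particle has the following property. For every $n\ge1$ it has a type $1$ descendant, at most $Cn$ generations below it and born at most $Cn$ later, whose level is higher by at least $n$.*

A particle with this property is said to *climb*. Call the family of a type $1$ particle *$R$-tangled* if some type $1$ member, at most $R$ generations below it and born at most $R$ later, is born at a vertex where another member was born earlier.

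**Lemma 2.2.** *For fixed $R$, a family is $R$-tangled with probability $O(1/d)$.*

### 2.2 Behavior of FPPHE near a peak

The next statement is the estimate at a bounded scale. We postpone its proof to Section 5.

**Proposition 2.3.** *Let $T$ be a large integer, let $R=T^9$, and let $d$ be large depending on $T$. Let $(p,-\beta)$ be admissible. Let $\phi:\mathbb Z^d\to\mathbb R$ be such that $\phi(x)-p\cdot\pi x$ changes by at most $1/R$ along each edge.*

*Start the process from any finite configuration with infected set $A\neq\emptyset$. Suppress all infections outside a set $V$ that contains every vertex within graph distance $R$ of $A$. Put $Z(t)=\sum_xm_t(x)e^{\phi(x)-\beta t}$. Then*
$$\mathbb P\Big(\max_{t\in\{0,\dots,R\}}Z(t)\le e^{\sigma T/4}Z(T)\Big)\le e^{-cT}.$$

Let $B(z,L)$ denote the closed Euclidean ball in $\mathbb R^{k+1}$.

**Definition 2.4.** A lattice point $z=(\mathbf y,t)$ is an *$(L,\delta)$-peak with slope $g$* if $t\ge L$, $F(z)>-\infty$, and
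$$F(w)-F(z)+g\cdot(w-z)\le\delta|w-z|\qquad\text{for all lattice points }w\in B(z,L).$$
The *height* of $z$ is $\lfloor F(z)\rfloor$.

In Section 4 we derive the following from Proposition 2.3.

**Proposition 2.5.** *There is $L_1$ such that, for all large $d$, all $L\ge L_1$, and all $z$ and $h$,*
$$\mathbb P\big(z\text{ is an }(L,0)\text{-peak with slope }g^+\text{ and height }h\big)\le L^{-k-3}.$$

### 2.3 Comparison of speeds

Here we do not assume (2.1). Let $\|\cdot\|$ be the norm of Theorem 1.5 for exponential weights of rate $1/D$. For $p\in\mathbb R^d\setminus\{0\}$ and $0\le\rho<1$, put
$$v_{\rm FPP}(p):=\max_{\|x\|\le1}p\cdot x,\qquad v_\rho(p):=\inf_{s>0}\frac{M_p(s)-\rho}{s}.$$

**Proposition 2.6.** *For every $\varepsilon>0$ and all large $d$, we have $v_0(p)\le(1+\varepsilon)v_{\rm FPP}(p)$ for every $p\neq0$.*

The sharp asymptotics along an axis and along the diagonal are due to Dhar [7] and Martinsson [14]. We need the inequality uniformly in the direction, so we include a proof in Section 3, together with that of the next lemma.

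**Lemma 2.7.** *For all $p\neq0$ and $0\le\rho<1$, we have $v_\rho(p)/v_0(p)\le v(\rho)/v(0)$.*

### 2.4 Proof of Theorems 1.1, 1.2 and 1.3

Every infected vertex infects each vacant neighbor at rate at least $\min\{\ell,1/q\}/D$. Hence, almost surely,
$$U(x)\le(1+o(1))\,\frac{\|x\|}{\min\{\ell,1/q\}}\qquad\text{as }x\to\infty. \tag{2.6}$$

*Proof of Theorem 1.1(i).* Here $\ell\ge1$. A type $1$ vertex transmits type $1$ along an oriented edge after a possibly infinite time, with distribution function $q(1-e^{-\rho t})$. These times are independent. Giving the two orientations of an edge independent weights does not change the law of first passage growth from the origin. So $\mathrm{FPP}_1$ is dominated by first passage percolation with distribution function
$$G(t)=\max\{q(1-e^{-\rho t}),\ 1-e^{-t/(2D)}\}.$$
By strict concavity, $G(t)<1-e^{-t/D}$ for $t>0$. Theorem 1.5 gives $\varepsilon>0$ such that $U(x)\ge(1+\varepsilon)\|x\|$ for all but finitely many type $1$ vertices. By (2.6), there are only finitely many type $1$ vertices. ∎

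*Proof of Theorem 1.2(i).* By Theorem 1.1(i) we may assume $\lambda<1$, so the minimum in (2.6) is $\ell$. If $\beta>M_p(s)-\rho$, the sum of $e^{sp\cdot x-\beta t}$ over all type $1$ particles has mean
$$\sum_{n\ge0}\Big(\frac{M_p(s)}{\rho+\beta}\Big)^n<\infty.$$
So $s\,p\cdot x\le\beta U(x)$ for all but finitely many type $1$ vertices. Apply this for rational $p,s,\beta$ and use (2.6). Almost surely, every limit $u$ of $x/\|x\|$ along type $1$ vertices $x\to\infty$ satisfies
$$\ell\;p\cdot u\le v_\rho(p)\qquad\text{for all }p\ne0. \tag{2.7}$$
If such a $u$ exists, choose $p\neq0$ with $p\cdot u=v_{\rm FPP}(p)$. Lemma 2.7 and Proposition 2.6 then give $\ell\le(1+\varepsilon/2)v(\rho)/v(0)$ for large $d$. This contradicts $\lambda\ge(1+\varepsilon)\lambda_*$. ∎

*Proof of Theorem 1.2(ii).* We show that $\Pi_d\to\theta(1/\bar\rho)$ along (2.1). The type $1$ particles form a Galton–Watson tree with offspring law $\mathrm{Bin}(D,q)$, which gives the upper bound.

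For the lower bound, write $g^+=(p,-\bar\beta)$ and $F^+(z)=F(z)+g^+\cdot z$, and fix an integer $L\ge L_1$. Apply Lemma 1.6 to $\phi(x)=(|p|+1)|\pi x|$, and use Markov's inequality at each integer $t\ge L$. Since $F$ is nondecreasing in $t$, outside an event of probability $Ce^{-L}$ we have
$$F(\mathbf y,t)+(|p|+1)|\mathbf y|\le C_1\max\{t,L\}\qquad\text{for all }(\mathbf y,t). \tag{2.8}$$

Suppose $\mathrm{FPP}_1$ dies out. Then at some integer time no type $1$ vertex has a vacant neighbor. From such a configuration, the mean of $\sum_{\mathbf y}e^{F^+(\mathbf y,t)}$ decays exponentially by (2.2). So $F^+$ almost surely attains its maximum, at a point $z=(\mathbf y,t)$. This point is a $(t,0)$-peak with slope $g^+$, and $F^+(z)\ge F^+(0)=0$.

If $t\ge L$ and (2.8) holds, then $|\mathbf y|\le Ct$ and $|F(z)|\le Ct$. By Proposition 2.5, this case has probability at most $\sum_{t\ge L}Ct^{k+1}t^{-k-3}\le C/L$. If $t<L$ and (2.8) holds, then $\sup F^+\le C_1L$. Therefore
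$$\Pi_d\ge\mathbb P(\sup F^+>C_1L)-C/L. \tag{2.9}$$

Consider the type $1$ descendants of the origin whose line of descent has all delays at most $K$. They form a Galton–Watson tree. As $d\to\infty$, its offspring law tends to a Poisson law of mean $\int_0^Ke^{-\bar\rho t}dt$. As $K\to\infty$, the corresponding survival probability tends to $\theta(1/\bar\rho)$.

Given $\varepsilon'>0$, Lemma 2.1 therefore lets us fix $K$ and a generation in which some particle climbs with probability at least $\theta(1/\bar\rho)-\varepsilon'$. That particle has a type $1$ descendant of level greater than $C_1L+\bar\beta$, whose generation and birth time are bounded independently of $d$. By Lemma 2.2, this descendant is real outside an event of probability $o(1)$. When it is real, $\sup F^+>C_1L$. Let $d\to\infty$ in (2.9), then $\varepsilon'\to0$ and $L\to\infty$. ∎

Theorem 1.1(ii) follows, since $\lambda_*\to1-\mu$ and $\theta(b)\to1$ for fixed $\mu$.

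*Proof of Theorem 1.3.* Survival follows from Theorem 1.2(ii). Here $\rho=1/b$ and $\ell=a/b>1-\rho$. Since $M_{\mathbf e_1}(s)=1+(\cosh s-1)/d$, we have
$$v_\rho(\mathbf e_1)=\frac{1-\rho+o(1)}{\log d},\qquad v_0(\mathbf e_1)=\frac{1+o(1)}{\log d}.$$
For the upper bounds take $s=\log d-\log\log d$. For the lower bounds treat separately the values of $s$ below and above $(1+\varepsilon)\log d$.

By Proposition 2.6, $v_\rho(\mathbf e_1)<\ell\,v_{\rm FPP}(\mathbf e_1)$ for large $d$. By lattice symmetry, $u=\mathbf e_1/\|\mathbf e_1\|$ satisfies $\mathbf e_1\cdot u=v_{\rm FPP}(\mathbf e_1)$. So (2.7) fails on a deterministic neighborhood of $u$, and some cone around $u$ contains only finitely many type $1$ vertices. All vertices are eventually infected, and the other half-axes follow by symmetry. ∎

## 3 Analysis of the auxiliary processes

### 3.1 Proof of Lemmas 2.1, 2.2 and 2.7

*Proof of Lemma 2.1.* We use the classical embedded Galton–Watson argument (see [2]). By (2.4), under $Q_{s_*}$ both $\Xi_n-\beta t_n$ and $(M(s_*)-\rho)t_n-s_*\Xi_n$ have increments of mean at least $c$ and bounded variance. By (2.5), for a large constant $n_0$ there are on average at least two type $1$ descendants $n_0$ generations down whose level is higher by at least $1$.

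These descendants are born within time $Cn_0$, so the Yule bound controls the second moment of their number. Iterating gives a Galton–Watson process with mean at least $2$ and bounded second moment. It survives with probability at least $c$. ∎

*Proof of Lemma 2.2.* Consider the type $1$ particles $n\le R$ generations down and born within time $R$. The expected number whose line of descent uses some coordinate direction twice is at most $e^Rn^2/d$.

Now fix a line $u_0,\dots,u_n$, at vertices $x_0,\dots,x_n$, that uses distinct coordinate directions. An earlier particle at $x_n$ must descend from some $u_i$ with $i<n$, through a child other than $u_{i+1}$. It lies $j\ge2$ generations below $u_i$, because $x_i\sim x_n$ only for $i=n-1$.

For $x\ne y$ we have $P^2(x,y)\le2/D^2$. Also $\max P^j\le\max P^3\le3/D^2$ for $j\ge3$. The descendant of $u_i$ along a given walk of length $j$ is born within time $R$ with probability at most $(1+j/q)D^{-j}R^j/j!$. Here the term $j/q$ accounts for the step at which the type changes. So the expected number of earlier particles at $x_n$ is at most $3nD^{-2}(1+R/q)e^R$. This is $O(1/d)$ because $qD\ge1$. Sum over the lines of descent, whose expected number is at most $e^R$. ∎

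*Proof of Lemma 2.7.* Let $\chi(x)=x\sinh x-\cosh x$ for $x\ge0$. The infimum defining $v_\rho(p)$ is attained at the unique $s$ with $\frac1d\sum_i\chi(s|p_i|)=-\rho$. At this $s$,
$$\partial_\rho\log v_\rho(p)=-\frac1{M_p(s)-\rho}.$$
The function $\cosh\circ\chi^{-1}$ is concave, since its derivative at $\chi(x)$ is $\tanh(x)/x$. Jensen's inequality gives $M_p(s)\le\cosh\alpha_\rho$. Hence $\partial_\rho\log v_\rho(p)\le\partial_\rho\log v(\rho)$, and we integrate from $0$. ∎

### 3.2 Proof of Proposition 2.6

Take a sequence $d\to\infty$ and vectors $p=p^{(d)}$ with $v_0(p)=1$. It suffices to find a subsequence along which $\liminf v_{\rm FPP}(p)\ge1$.

Let $\xi_d=p\cdot\mathbf e$, where $\mathbf e$ is a uniform unit lattice vector. Then $\mathbb Ee^{s\xi_d}\ge s$ for all $s>0$. Since $\cosh x\ge|x|$, we also have $\mathbb E|\xi_d|\le v_0(p)=1$. So we may assume that $\xi_d$ converges in law to a symmetric variable $\xi$.

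Let $s_0$ be the supremum of those $s\ge0$ for which there is $K$ with $\mathbb P(\xi_d\ge a)\le e^{-sa}$ for all $a\ge K$ and all large $d$. By uniform integrability and monotonicity in $s$,
$$\mathbb Ee^{s\xi}\ge s\qquad\text{for all finite }s\in(0,s_0]. \tag{3.1}$$

Fix a small $\delta>0$. If $s_0=\infty$, put $N=\lceil\delta D\rceil$. Otherwise pass to a subsequence along which there are $a_d\to\infty$ with $-a_d^{-1}\log\mathbb P(\xi_d\ge a_d)\to s_0$, and put $N=\lceil\delta/\mathbb P(\xi_d\ge a_d)\rceil$. In both cases $\Lambda:=\log N\to\infty$, and $N\le2\delta D$ for large $d$.

Run first passage percolation of rate $1/D$ from a set of $N$ vertices. Let $X_1\ge\dots\ge X_N$ be the $N$ largest values of $p\cdot x$ over infected vertices, and put $w=X_1-X_N$. Let $n(u)$ count the infected vertices with $p\cdot x>u$, and put $\bar n=\min\{n,N\}$. We estimate the drift of
$$W=\sum_{i=1}^N\gamma_{i-1}X_i,\qquad \gamma_0=1+\delta\Lambda,\quad\gamma_i=1/i\ \ (i\ge1).$$

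Infecting $y$ increases $W$ by $\int_{X_N}^\infty\gamma_{n(u)}\mathbf 1\{u<p\cdot y\}\,du$. Counting only infections by the $N$ leading vertices, we see that vertices with $p\cdot y>u$ are infected at rate at least $\mathbb E\,\bar n(u-\xi_d)-Nn(u)/D$. So the drift of $W$ is at least $\mathbb E\,I(\xi_d)-2\delta w$, where
$$I(x)=\int_{X_N}^\infty\gamma_{n(u)}\,\bar n(u-x)\,du .$$

Let $f=\log\max\{\bar n,1\}$ and suppose $w+x>0$. On the interval $(X_N,X_1+x)$ the integrand equals
$$e^{f(u-x)-f(u)}+\delta\Lambda\,\bar n(u-x)\mathbf 1\{u\ge X_1\}.$$
The integral of $f(u-x)-f(u)$ over $\mathbb R$ is $x\Lambda$, and this function is nonpositive outside the interval. By Jensen's inequality,
$$I(x)\ge(w+x)\,e^{x\Lambda/(w+x)}+\delta\Lambda N(x-w)^+ .$$
Define
$$\Phi_1(w)=\mathbb E\Big[\frac{w+\xi_d}{\Lambda}\,e^{\xi_d\Lambda/(w+\xi_d)};\ w+\xi_d>0\Big],\qquad\Phi_2(w)=\delta N\,\mathbb E(\xi_d-w)^+ .$$
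By symmetry, $\Phi_1(w)\ge w/(2\Lambda)$. So the drift of $W$ is at least $(1-4\delta)\Lambda\,(\Phi_1+\Phi_2)(w)$.

We claim that $\liminf_d\inf_{w\geq0}(\Phi_1+\Phi_2)(w)\ge1$. It suffices to consider $w=w_d$ with $\Lambda/w\to s\in[0,\infty]$.

- If $s=0$, then $\Phi_1\ge w/(2\Lambda)\to\infty$.
- If $0<s\le s_0$ and $s<\infty$, then Fatou's lemma and (3.1) give $\liminf\Phi_1\ge\mathbb Ee^{s\xi}/s\ge1$.
- If $s=s_0=\infty$, then $\mathbb P(\xi>0)>0$ by (3.1), and Fatou's lemma gives $\Phi_1\to\infty$.
- If $s>s_0$, then $w/a_d\to s_0/s<1$, so $\Phi_2\ge\delta^2(a_d-w)\to\infty$.

This proves the claim. Now $W\le X_1\sum_{i<N}\gamma_i$, and $\sum_{i<N}\gamma_i=(1+\delta+o(1))\Lambda$. For fixed $d$, the shape theorem gives $X_1(t)/t\to v_{\rm FPP}(p)$. The convergence also holds in mean, since $\mathbb Ee^{X_1(t)}$ grows at most exponentially. Hence $\liminf v_{\rm FPP}(p)\ge(1-4\delta)/(1+\delta)$, and $\delta$ was arbitrary. ∎

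## 4 Proof of Proposition 2.5

### 4.1 The cost of an event

Peaks in disjoint regions are not independent. We therefore bound their probabilities by a quantity that does multiply.

Let $(\mathcal F_t)$ be the filtration of the arrows. An arrow from $x$ to $y$ at time $t$ is *located* at $(\pi y,t)$. For a region $\mathcal R\subset\mathbb R^{k+1}$, consider the nonnegative local martingales $\mathcal N$ of locally finite variation that have a deterministic initial value and jump only at arrows located in $\mathcal R$. The *cost of an event $E$ in $\mathcal R$* is the infimum of $\mathcal N_0$ over those $\mathcal N$ with $\mathcal N_\infty\ge1$ almost surely on $E$.

The cost bounds the probability, is finitely subadditive, and does not increase when $\mathcal R$ is enlarged. We need three more properties.

**Lemma 4.1.**

*(i) If $\mathcal R$ and $\mathcal R'$ are disjoint, the cost of $E\cap E'$ in $\mathcal R\cup\mathcal R'$ is at most the cost of $E$ in $\mathcal R$ times the cost of $E'$ in $\mathcal R'$.*

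*(ii) On $[t_1,t_2]$, let $X_t=X_{t_1}+\int_{t_1}^t\mathcal D_s\,ds+\mathcal M_t$ be nonnegative and adapted. Suppose $\mathcal M$ is a local martingale of finite variation that jumps only at arrows located in $\mathcal R$. Then the event*
$$\Big\{X_{t_1}+\int_{t_1}^{t_2}\mathcal D_s^+ds<a,\quad\sup X>a'\Big\}$$
*has cost at most $a/a'$ in $\mathcal R$.*

*(iii) Let $\mathcal R\supseteq\mathcal Q\times(t_1,t_2]$ with $\mathcal Q\subset\mathbb Z^k$. Start a copy of the process at time $t_1$ from an $\mathcal F_{t_1}$-measurable finite configuration, using only arrows that point into $\pi^{-1}\mathcal Q$. Suppose $E$ depends on its states at finitely many times in $[t_1,t_2]$, and $\mathbb P(E\mid\mathcal F_{t_1})\le a$. Then $E$ has cost at most $a$ in $\mathcal R$.*

*Proof.* (i) The two local martingales have no common jumps and have locally finite variation. So their covariation vanishes, and their product is a local martingale.

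(ii) Take $(a+\mathcal M)/a'$, with $\mathcal M=0$ before $t_1$. Stop it at $t_2$, or earlier if $X\ge a'$ or $X_{t_1}+\int\mathcal D^+\ge a$. If $X_{t_1}\ge a$ it is constant. Otherwise it dominates $X/a'$ up to the stopping time.

(iii) Take $a$ before $t_1$, and $a+\mathbb P(E\mid\mathcal F_t)-\mathbb P(E\mid\mathcal F_{t_1})$ afterwards. The copy is a nonexplosive Markov chain. By the backward equation, this martingale is continuous and piecewise $C^1$ between the jumps of the copy. ∎

### 4.2 Two unlikely events

From now on $R=T^9$ and $L_0=2R^3$. We take $T$ large, and then $d$ large.

**Lemma 4.2.** *Fix $z$, $h$ and an admissible slope $(p,-\beta)$. The event that $z$ is an $(L_0,1/L_0)$-peak with this slope and height $h$ has cost at most $e^{-cT}$ in $B(z,L_0)$.*

*Proof.* Write $z=(\mathbf y,t)$, and put $t_1=t-T$ and $t_2=t_1+R$. Let
$$V=\{x:|\pi x-\mathbf y|\le R^3\},\qquad\phi(x)=p\cdot(\pi x-\mathbf y)-|\pi x-\mathbf y|/R-h .$$
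Start a copy of the process at time $t_1$ from the true configuration restricted to $\{|\pi x-\mathbf y|\le R^3/2\}$. The copy uses only the arrows that point into $V$.

We measure the discrepancy between the two processes at a vertex $x$ by $\Delta(x)$. It is $0$ if they agree at $x$. It is $q$ if $x$ is vacant in one and has type $\lambda$ in the other. It is $1$ otherwise. The two masses of $x$ differ by at most $\Delta(x)$.

Consider the arrows from $x$ to $y\in V$. If $\Delta(x)>0$, they increase $\Delta(y)$ at mean rate at most $3\Delta(x)/D$. Indeed, a $1$-arrow increases it by at most $1$, and the other arrows by at most $q$. If $\Delta(x)=0$, an increase is possible only when $x$ has type $1$ and $\Delta(y)=q$. In that case $1$-arrows add $\mu$ at rate $1/D$, while seed arrows subtract $q$ at rate $\mu\rho$. These two contributions cancel.

Hence, for a constant $C_2$, the drift of
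$$X_s=e^{-C_2(s-t_1)}\sum_{x\in V}\Delta_s(x)e^{\phi(x)}$$
is at most $C\sum_x m_s(x)e^{\phi(x)}$, where this last sum is over the outer boundary of $V$.

Suppose $z$ is a peak as in the statement. For $s\in[t_1,t_2]$ and $|\mathbf y'-\mathbf y|\le R^3+1$,
$$\sum_{x:\,\pi x=\mathbf y'}m_s(x)e^{\phi(x)-\beta(s-t)}\le Ce^{-|\mathbf y'-\mathbf y|/R}. \tag{4.1}$$
The left side is at least $1$ when $(\mathbf y',s)=z$. By (4.1), $X_{t_1}$ plus the integrated positive drift is less than $e^{CR-R^2/2}$. By Lemma 4.1(ii), the further event $\sup X>e^{-R^2/4}$ has cost at most $e^{-R}$.

If instead $\sup X\le e^{-R^2/4}$, the sums $\sum_{x\in V}m_s(x)e^{\phi(x)-\beta(s-t)}$ for the two processes differ by at most $1/2$ throughout $[t_1,t_2]$. The sum for the copy is then at least $1/2$ at time $t$ and at most $CR^k$ throughout. So the copy satisfies the event in Proposition 2.3, and Lemma 4.1(iii) concludes the proof. ∎

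For an integer $L\le t$, call $z=(\mathbf y,t)$ an *$L$-burst* if $F(z)>-\infty$ and
$$F(\mathbf y',t')\le F(z)+\bar\beta(t'-t)+\kappa L\qquad\text{whenever }|\mathbf y'-\mathbf y|\le L,\ \ t-L\le t'\le t .$$
Here $\kappa>0$ depends only on $\sigma$. Using (2.2), we choose it so that $a:=3\kappa$ satisfies
$$\max\{e^a(1+2a)-\rho,\ \ell e^a\}\le\bar\beta-a. \tag{4.2}$$

**Lemma 4.3.** *For large $L$, the event that $z$ is an $L$-burst of height $h$ has cost at most $e^{-\kappa L}$ in $B(z,2L)$.*

*Proof.* Give a type $\lambda$ vertex the modified mass $\tilde m=aq$. Give a type $1$ vertex the modified mass $\tilde m=a+f$, where $f$ is the fraction of its neighbors that are vacant. With $V=\{x:|\pi x-\mathbf y|\le L-1\}$, put
$$X_s=e^{-h-(\bar\beta-a)(s-t)}\sum_{x\in V}\tilde m_s(x)e^{-a|\pi x-\mathbf y|},\qquad s\in[t-L,t].$$

The arrows from a type $1$ vertex create modified mass at rate at most $(1+2a)f$, and reduce its own at rate $\rho f$. The arrows from a type $\lambda$ vertex create modified mass at rate at most $\ell\tilde m$. All their other effects are negative. By (4.2), only arrows from outside $V$ can make the drift of $X$ positive.

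On the event in question, both $X_{t-L}$ and the drift are therefore at most $CL^ke^{(\kappa-a)L}$, while $X_t\ge a$. Apply Lemma 4.1(ii). ∎

### 4.3 Turning the slope

We move peaks by quadratic penalization, a device borrowed from the theory of viscosity solutions [5].

**Lemma 4.4.** *Let $z$ be an $(L,\delta)$-peak with slope $g$, where $\delta>0$, and let $|g'-g|\le\delta$. Then there is a lattice point $z'$ with $|z'-z|\le L/4$ and $|F(z')-F(z)|\le(|g|+\delta)L$ such that the following hold.*

*(i) For every $L'\le L/2$, the point $z'$ is an $(L',8\delta L'/L)$-peak with a slope within $4\delta$ of $g'$.*

*(ii) If $|z'-z|\le L/32$, then $z'$ is an $(L/16,\delta)$-peak with slope $g'$.*

*Proof.* Let $z'$ maximize $F(w)+g'\cdot w-8\delta|w-z|^2/L$ over the lattice points of $B(z,L)$. Then
$$8\delta|z'-z|^2/L\le F(z')-F(z)+g'\cdot(z'-z)\le2\delta|z'-z| ,$$
which gives the first two bounds. Put $g''=g'-16\delta(z'-z)/L$. Expanding the square gives
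$$F(w)-F(z')+g''\cdot(w-z')\le8\delta|w-z'|^2/L\qquad\text{for }w\in B(z,L).$$
This proves (i). For (ii), take $L'=L/16$ and note that $|g''-g'|\le\delta/2$. ∎

*Proof of Proposition 2.5.* We take $\eta\le\kappa/8$. Let $\Gamma_n$ be the closed $(\eta/n)$-neighborhood of $\Gamma$, and put $\delta_n=\eta/(4n^2)$. Every point within $4\delta_{n+1}$ of $\Gamma_{n+1}$ lies in $\Gamma_n$. Every $g_0\in\Gamma_{n+1}$ starts a sequence $g_0,\dots,g_{J_n}$ in $\Gamma_{n+1}$ that has steps at most $\delta_{n+1}$ and contains both $g^+$ and $g^-$, where $J_n=\lceil Cn^2\rceil$. Set
$$L_1=4L_0^2,\qquad L_{n+1}=4K\,16^{J_n}L_n,$$
where $K$ is a large integer constant.

An *$n$-peak* is an $(L_n,\delta_n)$-peak with some slope in $\Gamma_n$. Let $\epsilon_n$ be the supremum, over $z$ and $h$, of the cost in $B(z,L_n)$ of the event that $z$ is an $n$-peak of height $h$.

**The first scale.** Apply Lemma 4.4(i) to a $1$-peak, with $g'=g$. We obtain an $(L_0,1/(2L_0))$-peak with an admissible slope. Rounding the slope to a $1/(2L_0)$-net of the admissible set gives an $(L_0,1/L_0)$-peak. There are at most $T^C$ choices for its position, height and slope. By Lemma 4.2,
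$$\epsilon_1\le T^Ce^{-cT}. \tag{4.3}$$

**The recursion.** Let $z_0=(\mathbf y_0,t_0)$ be an $(n+1)$-peak with slope $g_0$. It is also an $n$-peak. We follow the sequence $g_0,\dots,g_{J_n}$.

Suppose we have found a point $z_i$ within $2L_n$ of $z_0$ that is a $(16^{-i}L_{n+1},\delta_{n+1})$-peak with slope $g_i$. Lemma 4.4 with $g'=g_{i+1}$ gives a point $z_{i+1}$, which is an $n$-peak by part (i). If $|z_{i+1}-z_0|>2L_n$, we stop. Otherwise $|z_{i+1}-z_i|\le4L_n$, so part (ii) applies and we continue. All the balls involved lie in $B(z_0,L_{n+1})$, and all the heights are within $CL_{n+1}$ of the height of $z_0$.

If we stop, we have two $n$-peaks with disjoint balls. There are at most $CL_{n+1}^{k+2}$ choices for the position and height of the second one.

If we never stop, there are points $z^\pm$ within $2L_n$ of $z_0$ that are $(4KL_n,\eta)$-peaks with slopes $g^\pm$. Since $z_0$ is a peak, $F(z^\pm)\le F(z_0)+CL_n$. So for $w=(\mathbf y',t')\in B(z_0,2KL_n)$,
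$$F(w)\le F(z_0)-g^\pm\cdot(w-z_0)+(C+4\eta K)L_n ,$$
where $C$ does not depend on $K$. Averaging the two inequalities cancels the spatial part:
$$F(w)\le F(z_0)+\bar\beta(t'-t_0)+(C+4\eta K)L_n .$$
For $K\ge2C/\kappa$, this says that $z_0$ is a $KL_n$-burst.

Lemmas 4.1(i) and 4.3 now give
$$\epsilon_{n+1}\le CL_{n+1}^{k+2}\,\epsilon_n^2+e^{-\kappa L_n}. \tag{4.4}$$
We have $L_n\ge2^{n-1}L_1$ and $\log L_{n+1}\le\log L_1+Cn^3$. Fix $T$ large. Then (4.3), (4.4) and induction give
$$\epsilon_n\le\exp\big(-(3/2)^n\log^2L_1\big)\le L_{n+1}^{-k-3}\qquad\text{for all }n\ge1 .$$
If $L_n\le L<L_{n+1}$, an $(L,0)$-peak with slope $g^+$ is an $n$-peak. The proposition follows. ∎

## 5 Analysis of FPPHE on a bounded time interval: proof of Proposition 2.3

The initial set may be enormous, and its type $1$ vertices may be covered by $\mathrm{FPP}_\lambda$, so we cannot simply ignore collisions. We split the roots into heavy and light ones according to their weight $e^\phi$. There are few heavy type $1$ roots, and in Step 1 we treat their families as branching processes. For the light roots we count the free paths leaving $A$. In Step 2 we show that $Z$ decays if there are few such paths. In Step 3 we show that $Z$ grows if there are many.

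Write $M=M(1)$, and add a constant to $\phi$ so that $Z(0)=1$. Along any path of at most $R$ steps, the increment of $\phi$ differs from that of $p\cdot\pi x$ by at most $1$. Also $Pe^\phi\le Me^{1/R}e^\phi$. The notation $o(1)$ refers to $d\to\infty$ with $T$ fixed, uniformly in all other data, and $C_T$ denotes constants that may depend on $T$. Define
$$\mathcal G:=\Big\{\max_{t\in\{0,\dots,R\}}Z(t)>e^{T^2}\Big\}.$$
By Lemma 1.6, $\mathbb P(e^{\sigma T/4}Z(T)>e^{T^2})\le e^{-T}$. So it suffices to prove that
$$\mathbb P\big(Z(T)\ge e^{-\sigma T/4},\ \mathcal G^c\big)\le e^{-cT}. \tag{5.1}$$
All the particles used below to produce $\mathcal G$ lie within distance $R$ of $A$, so the restriction to $V$ does not affect them.

**Auxiliary facts.** Let $\Theta_t(y)$ be the probability that $y\in A$ or some particle is born at $y$ by time $t$. By Lemma 1.6,
$$\sum_yq\,\Theta_t(y)e^{\phi(y)}\le C(1+t)e^{Mt}\qquad\text{for }t\le R. \tag{5.2}$$

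Let $\bar m(t)$ be the supremum over $y$ of the expected mass of the particles born at $y$ by time $t$. Non-root particles are born at $y$ with intensity at most $D\rho\,\bar m(t)=\bar m(t)/q$. Each newborn particle has expected mass at most $2q$. So $\bar m(t)\le2q+2\int_0^t\bar m$, which gives $\bar m(t)\le2qe^{2t}$. Consequently
$$\mathbb P(\text{a non-root particle is born at }y\text{ by time }t)\le Ct\qquad\text{for }t\le1. \tag{5.3}$$

Put $\nu=0$ on $A$, and
$$\nu(y):=\frac{N_1(y)}{D(1+r(y))}\qquad\text{for }y\notin A.$$
Then $\nu\le q$ and $\sum_y\nu(y)e^{\phi(y)}\le C$. The root at $y$ has type $1$ and is born by time $t$ with probability $\frac{N_1(y)}{Dr(y)}(1-e^{-r(y)t})$. This is at most $(1+t)\nu(y)$, and it is at least $t\nu(y)$ when $t\le1$.

Call a vertex $y$, and its root, *heavy* if $\phi(y)\ge-T^7$, and *light* otherwise. Call $y$ *free* if $y\notin A$ and $r(y)\le e^{T^3}$. Define
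$$\nu_1=\nu\,\mathbf 1_{\rm light},\qquad\nu_{j+1}=\mathbf 1_{\rm free}\,P\nu_j,\qquad Y_j=\sum_y\nu_j(y)e^{\phi(y)} .$$
Note that $\nu_j\le q$ for all $j$. The roots form generation $1$.

### 5.1 Step 1, heavy roots

Let $n_1=\lfloor c_1T\rfloor$, where $c_1>0$ is a small constant chosen in Step 2. Let $\mathcal H$ be the event that some real heavy root has a type $1$ descendant, $n_1$ generations below it, that is born by time $T$.

**Lemma 5.1.** $\mathbb P(\mathcal H\cap\mathcal G^c)\le e^{-cT}$.

*Proof.* For a type $1$ root, consider the type $1$ descendants whose line of descent has all delays at most $T$. They form a Galton–Watson tree with offspring law $\mathrm{Bin}(D,q(1-e^{-\rho T}))$. Let $f$ be its generating function, and let $\zeta$ count its members $n_1$ generations below the root. Call the root *long* if $\zeta>0$, and *successful* if one of these $\zeta$ members climbs.

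There is a constant $s\in(0,1)$ with $f(s)\le s$ and $f'(s)\le1-c$ for large $T$ and $d$. If $\bar\rho>0$, take $s$ slightly above the extinction probability for the offspring law $\mathrm{Poisson}(1/\bar\rho)$. If $\bar\rho=0$, take $s=1/2$. It follows that $\mathbb P(\text{long})\ge1-s$ and
$$\mathbb E[s^\zeta;\zeta>0]\le(f^{\circ n_1})'(s)\le(1-c)^{n_1}.$$
By Lemma 2.1 and Hölder's inequality,
$$\mathbb P(\text{long, not successful})\le\mathbb E[(1-c)^\zeta;\zeta>0]\le e^{-cT}.$$

On $\mathcal H$, consider the first root, in order of birth, that is real, heavy, of type $1$ and long. It is born by time $T$. Whether a root is real depends only on the birth times and types of the roots and on the families of earlier roots. So the family of the chosen root has the law of a family conditioned to be long. Outside an event of probability $e^{-cT}$, this root is therefore successful.

In that case, take $n=T^8$ in Lemma 2.1. We obtain a type $1$ particle of generation at most $R$, born at some $x$ at a time $t\le R$, with
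$$\phi(x)-\beta t\ge-T^7-CT^2+T^8>T^2+\beta .$$
If this particle is real, then $\mathcal G$ holds.

It remains to exclude collisions. Let $\nu^{\rm h}=\nu\mathbf 1_{\rm heavy}$, so that $\|\nu^{\rm h}\|_1\le C_T$. By Lemma 2.2, the probability that some heavy type $1$ root born by time $T$ has an $R$-tangled family is $o(1)$.

Next consider the non-root type $1$ descendants of these roots that have generation at most $R$ and are born by time $R$. We count those born in $A$ or at a vertex reached by another family by time $R$. Since the families are independent, their expected number is at most
$$C_T\sum_{i=1}^R\langle\nu^{\rm h},P^i\Theta\rangle\le C_T\|P\nu^{\rm h}\|_2\|\Theta\|_2 .$$
Here $\Theta$ is the restriction of $\Theta_R$ to the vertices within distance $R$ of a heavy vertex. By (5.2), $\|\Theta\|_2^2\le\|\Theta\|_1\le C_T/q$. Moreover,
$$\|P\nu^{\rm h}\|_2^2=\langle\nu^{\rm h},P^2\nu^{\rm h}\rangle\le\frac qD\|\nu^{\rm h}\|_1+\frac2{D^2}\|\nu^{\rm h}\|_1^2\le\frac{C_Tq}D .$$
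So the expected number is $o(1)$. Outside these events, the particle found above is real. ∎

### 5.2 Step 2, few free paths

**Lemma 5.2.** *If $Y_j\le e^{\sigma T/8}$ for all $j\le T^2$, then $\mathbb E[Z(T);\mathcal H^c]\le Ce^{-3\sigma T/8}$.*

*Proof.* Put $\beta'=\beta-\sigma/2$. By (2.2), for large $T$,
$$\rho+\beta'\ge1+\sigma/2,\qquad\ell Me^{1/R}\le\beta'-\sigma/4 .$$
For a particle $u$ of mass $m(u)$, born at $x$ at time $t$, let $w(u)=e^{\phi(x)-\beta't}$. Then
$$Z(T)\le e^{-\sigma T/2}\Big(1+\sum_u m(u)w(u)\Big),$$
where the sum is over the real particles born by time $T$.

We first account for type $\lambda$. The children of a type $\lambda$ particle $u$ have expected total weight at most $\ell Me^{1/R}w(u)/\beta'\le(1-c)w(u)$. So its whole family has expected weight at most $Cw(u)$. Since $qD\rho=1$, the families of the type $\lambda$ children of a type $1$ particle $u$ contribute at most $Cw(u)$ to the sum, in expectation. Likewise, since $qr\le Pm_0$, the families of type $\lambda$ roots contribute at most $C$. Whether $u$ is real does not depend on its descendants.

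On $\mathcal H^c$, every real type $1$ particle born by time $T$ lies in one of the following four classes. It suffices to bound the expected total weight of each class by $Ce^{\sigma T/8}$.

1. *Generation at most $n_1$.* The expected weight is at most $C^{n_1}$. We choose $c_1$ so that this is at most $e^{\sigma T/8}$.

2. *Generation greater than $T^2$.* These particles are born by time $T$, so the expected weight is at most $\sum_{j>T^2}(CT)^j/j!\le1$.

3. *Generation at most $T^2$, with a non-root ancestor at a vertex $y$ that is not free.* That ancestor is real, so $r(y)>e^{T^3}$. The root at $y$ belongs to another family and must be born after that ancestor. If the delay of the ancestor is $t$, this has probability at most $\exp(-e^{T^3}t)$. Integrating over the delays bounds the expected weight by $C^{T^2}e^{-T^3}\le1$.

4. *Generation at most $T^2$, with a light root and all other ancestors at free vertices.* In the Laplace transform, a root at $y$ contributes the factor $N_1(y)/(D(\beta'+r(y)))\le C\nu(y)$. Each further step contributes $1/(D(\rho+\beta'))$. So the expected weight is at most $C\sum_{j\le T^2}Y_j(1+\sigma/2)^{1-j}\le Ce^{\sigma T/8}$. ∎

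### 5.3 Step 3, many free paths

**Lemma 5.3.** *If $Y_j>e^{\sigma T/8}$ for some $j\le T^2$, then $\mathbb P(\mathcal G^c)\le e^{-cT}$.*

*Proof.* We consider lines of descent that cross $j$ vertices almost instantly and then move too fast to be intercepted.

Put $\tau=e^{-2T^3}$ and $n=T^6$. By (2.3), the walk $\Xi_i-Mt_i$ has drift at least $c$ under $Q_1$. Its increments have a uniformly bounded exponential moment. So, for suitable constants, the event
$$\mathcal T=\{\Xi_i-Mt_i\ge ci-C\text{ for all }i\le n,\ \text{ and }\ t_n\ge cn\}$$
has $Q_1$-probability at least $1/2$. On $\mathcal T$ we also have $t_i\le Ci$.

For each light $y$, choose $\tau_y\le\tau$ so that the root at $y$ has type $1$ and is born by time $\tau_y$ with probability exactly $\tau\nu(y)$. A *runner* is a type $1$ particle of generation $j+n$, with ancestors at $x_1,\dots,x_{j+n}$, such that:

- its root is light and is born by time $\tau_{x_1}$;
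- the vertices $x_2,\dots,x_j$ are free, and the corresponding delays are at most $\tau$;
- its last $n$ steps, written as $(S_i,t_i)_{i\le n}$, satisfy $\mathcal T$.

The expected number of type $1$ particles of generation $j$ at $y$ that satisfy the first two conditions is $\omega\nu_j(y)$, where
$$\omega=\tau\Big(\frac{1-e^{-\rho\tau}}\rho\Big)^{j-1}\ge e^{-3T^5}.$$
Give a runner the weight $W=\exp\big(\phi(x_j)+\Xi_n-(M-\rho)t_n\big)$, and let $X$ be the total weight of all runners. By (2.5),
$$\mathbb EX=\omega Y_j\,Q_1(\mathcal T)\ge\omega Y_j/2 .$$

**Concentration.** Write $X=\sum_yX_y$, where $X_y$ comes from the root at $y$. These variables are independent. Runners are born by time $Cn$, so the Yule bound gives $\mathbb EX_y^2\le\nu(y)e^{2\phi(y)+Cn}$. Since the roots are light, $\operatorname{Var}X\le e^{-T^7+CT^6}$. By Chebyshev's inequality, $X\ge\omega Y_j/4$ with probability at least $1-e^{-T}$.

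**Runners that are not real.** Such a runner either belongs to an $R$-tangled family or has a *blocked* ancestor. By this we mean one born in $A$ or at a vertex reached earlier by another family. We bound the expected weight in each case.

By Lemma 2.2, the Yule bound and the Cauchy–Schwarz inequality, the tangled families contribute at most $o(1)\sum_y\nu(y)e^{\phi(y)}=o(1)$.

The first $j$ ancestors are born by time $j\tau$. By (5.3) and the definition of a free vertex, each of them is blocked with conditional probability at most $(e^{T^3}+C)j\tau$. These cases contribute at most $e^{-T}\omega Y_j$.

Finally, let $1\le i\le n$. By (2.5) and independence of the families, blocking in generation $j+i$ contributes at most
$$\omega\,Q_1\Big[\sum_y\nu_j(y)e^{\phi(y)}\Theta_{1+t_i}(y+S_i);\ \mathcal T\Big].$$
We use $\nu_j\le q$, the inequality $\phi(y)\le\phi(y+S_i)-\Xi_i+1$, and (5.2). On $\mathcal T$, the inner sum is then at most
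$$C(1+t_i)e^{Mt_i-\Xi_i}\le Ci\,e^{-ci}.$$
Summing over $i$ gives at most $C\omega$, a bound that does not involve $Y_j$.

Altogether, the runners that are not real have expected weight at most
$$o(1)+e^{-T}\omega Y_j+C\omega\le e^{-cT}\omega Y_j .$$
By Markov's inequality, the real runners have total weight at least $\omega Y_j/8$ with probability at least $1-e^{-cT}$.

**Conclusion.** By (2.3), a runner born at $x$ at time $t$ satisfies
$$e^{\phi(x)-\beta t}\ge c\,We^{\sigma t_n}\ge We^{cT^6}.$$
Real runners occupy distinct vertices and are born by time $R$. Each contributes at least $e^{-\beta}e^{\phi(x)-\beta t}$ to $Z(\lceil t\rceil)$. Hence
$$\sum_{t=0}^RZ(t)\ge c\,e^{cT^6-3T^5},$$
and $\mathcal G$ holds. ∎

*Proof of Proposition 2.3.* The numbers $Y_j$ are deterministic. If $Y_j>e^{\sigma T/8}$ for some $j\le T^2$, then Lemma 5.3 gives (5.1). Otherwise, by Lemmas 5.1 and 5.2 and Markov's inequality, the probability in (5.1) is at most
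$$\mathbb P(\mathcal H\cap\mathcal G^c)+e^{\sigma T/4}\,\mathbb E[Z(T);\mathcal H^c]\le e^{-cT}+Ce^{-\sigma T/8}.$$
This proves (5.1) and the proposition. ∎

## References

[1] J. van den Berg and H. Kesten, *Inequalities for the time constant in first-passage percolation*, Ann. Appl. Probab. **3** (1993), 56–80.

[2] J. D. Biggins, *The first- and last-birth problems for a multitype age-dependent branching process*, Adv. Appl. Probab. **8** (1976), 446–459.

[3] E. Candellero and A. Stauffer, *Coexistence of competing first passage percolation on hyperbolic graphs*, Ann. Inst. Henri Poincaré Probab. Stat. **57** (2021), 2128–2164.

[4] E. Candellero and A. Stauffer, *First passage percolation in hostile environment is not monotone*, Electron. J. Probab. **29** (2024), paper no. 85.

[5] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

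[6] D. Dauvergne and A. Sly, *Spread of infections in a heterogeneous moving population*, arXiv:2105.11947.

[7] D. Dhar, *First passage percolation in many dimensions*, Phys. Lett. A **130** (1988), 308–310.

[8] J. A. Fill and R. Pemantle, *Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube*, Ann. Appl. Probab. **3** (1993), 593–629.

[9] T. Finn, *Topics in random growth models*, Ph.D. thesis, University of Bath, 2021.

[10] T. Finn and A. Stauffer, *Non-equilibrium multi-scale analysis and coexistence in competing first passage percolation*, J. Eur. Math. Soc., doi:10.4171/JEMS/1309.

[11] O. Garet and R. Marchand, *First-passage competition with different speeds: positive density for both species is impossible*, Electron. J. Probab. **13** (2008), 2118–2159.

[12] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. **1180**, Springer, 1986, 125–264.

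[13] J.-T. Kuhr, M. Leisner and E. Frey, *Range expansion with mutation and selection: dynamical phase transition in a two-species Eden model*, New J. Phys. **13** (2011), 113013.

[14] A. Martinsson, *First-passage percolation on Cartesian power graphs*, Ann. Probab. **46** (2018), 1004–1041.

[15] V. Sidoravicius and A. Stauffer, *Multi-particle diffusion limited aggregation*, Invent. Math. **218** (2019), 491–571.
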